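\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,body={16cm,23cm}]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sm}{\mathrm{sm}}

\begin{document}
\title{Large exceptional primes for local-global divisibility on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
Let $A/\QQ$ be an abelian variety of dimension $g$ and let $p>2g+2$ be a prime. When $A[p]$ is semisimple, a rational point that is divisible by $p$ in every completion is known to be divisible by $p$ in $A(\QQ)$. We show that, without semisimplicity, no polynomial in $g$ can take the place of $2g+2$, even for geometrically simple varieties: for each large $p$ there is a counterexample whose dimension is at most a fixed power of $\log p$. We deduce the same for divisibility by powers of $p$ and for divisibility of torsors.

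\section{Introduction}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$. Call a prime $p$ \emph{exceptional} for $A/K$ if some point of $A(K)$ lies in $pA(K_v)$ for almost all places $v$ but not in $pA(K)$. The problem of finding these primes, an analogue of the Grunwald--Wang problem, is due to Dvornicich and Zannier~\cite{dz}; see~\cite{dp} for a survey. If $p$ is exceptional, then $H^1\bigl(G,A[p]\bigr)\neq 0$, where $G=\Gal\bigl(K(A[p])/K\bigr)$.

Our concern is how large an exceptional prime can be in terms of $g$. The known bounds that depend only on the dimension are linear, but for $g>1$ they need a hypothesis on the Galois module $A[p]$. They leave open whether a linear, or at least a polynomial, bound holds for all abelian varieties over a given number field. The answer is negative for every number field.

\begin{thm}\label{main_thm}
There is a constant $p_0$ with the following property. For every prime $p\geq p_0$ and every number field $K$, there are an abelian variety $A/\QQ$ and a point $P\in A(\QQ)$ such that
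\begin{itemize}
\item $\dim A\leq(\log p)^{900}$ and $\End(A_{\bar\QQ})=\ZZ$;
\item $P\in pA(\QQ_v)$ for every place $v$ of $\QQ$;
\item $P\notin pA(K)$.
\end{itemize}
\end{thm}

So for large $g$, any bound on the exceptional primes of abelian varieties over $K$ of dimension at most $g$ is at least $\frac12\exp\bigl(g^{1/900}\bigr)$. We have not tried to optimize the exponent, and we do not decide whether a bound depending only on $g$ and $K$ exists at all.

Several positive results are in the literature. Elliptic curves have no exceptional primes~\cite{dz}. For tori, Illengo~\cite{illengo} proved that an odd prime $p$ is never exceptional in dimension less than $3(p-1)$. For abelian varieties, Paladino~\cite{paladino} obtained a linear bound under an irreducibility hypothesis. More generally, if $A[p]$ is semisimple and $p>2g+2$, then $H^1\bigl(G,A[p]\bigr)=0$; see Guralnick~\cite{guralnick} and Lombardo--Paladino~\cite{lp}. Criteria of another kind are given by \c{C}iperiani--Stix~\cite{cs} and Gillibert--Ranieri~\cite{gr}. In the negative direction, Creutz~\cite{creutz} found, for each $p$, locally trivial torsors over $\QQ$ that are not divisible by $p$. In all earlier counterexamples over a fixed field that we know of, for points or for torsors, the dimension grows at least linearly with $p$.

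Our varieties also serve for higher powers of $p$ and for torsors.

\begin{thm}\label{second_thm}
For every prime $p\geq p_0$ there is an abelian variety $A/\QQ$ with $\dim A\leq(\log p)^{900}$ and $\End(A_{\bar\QQ})=\ZZ$ for which the following hold.
\begin{itemize}
\item For each $i\geq1$, some point of infinite order in $A(\QQ)$ is divisible by $p^i$ in every $A(\QQ_v)$, but not in $A(\QQ)$.
\item Some class in $H^1(\QQ,A^\vee)$ is divisible by $p$ in every $H^1(\QQ_v,A^\vee)$, but not in $H^1(\QQ,A^\vee)$.
\end{itemize}
\end{thm}

The variety $A$ is a $\mu_p^2$-cover of a Jacobian with rational $p$-torsion. Flynn and Shnidman~\cite{fs} used such covers, in dimension $p-1$, to construct elements of Tate--Shafarevich groups. Our torsion points come from functions with prescribed divisors, as do those of Flynn~\cite{flynn}, Lepr\'evost~\cite{leprevost} and Suluyer--Sadek~\cite{ss}, whose orders are quadratic in the genus. Torsion in small genus is only the first requirement, however. We need three torsion points and a fourth point on one simple Jacobian, and all their Kummer classes have to be prescribed.

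Section~\ref{prel_sec} reduces Theorem~\ref{main_thm} to the existence of a curve with these properties. In Section~\ref{rec_sec} we solve a congruence modulo $p^2$ in integers bounded by a power of $\log p$, and in Section~\ref{cover_sec} we turn the solution into a branched cover of the plane on which the Kummer classes can be computed. Section~\ref{proof_sec} combines three copies of this cover to prove Theorem~\ref{main_thm}. Theorem~\ref{second_thm} is deduced in Section~\ref{appl_sec}.

\section{Preliminaries and notation}\label{prel_sec}
All fields have characteristic zero. The prime $p$ is assumed to be larger than an absolute constant, and all implied constants are absolute. ``General'' means outside a proper Zariski closed subset. For a smooth connected variety $V$, we identify $H^1(V,\mu_p)$ with the group of rational functions whose divisor is divisible by $p$, modulo $p$-th powers.

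Let $C$ be a smooth, projective, geometrically connected curve over a field $F$, and let $u$ be such a function on $C$. For a divisor $D$ on $C$, multiply $u$ by a $p$-th power to get a function $u'$ with no zero or pole on $D$, and put
\[
[u,D]=u'(D)\in F^\times/F^{\times p}.
\]
By Weil reciprocity this depends only on the linear equivalence class of $D$. If $D$ is a rational point, then $[u,D]$ is the leading coefficient of $u$ with respect to any local parameter at $D$. For a finite map $\pi$ of curves we have $[\pi^*u,D]=[u,\pi_*D]$.

Suppose that $u$ and $u'$ have divisors $pE$ and $pE'$, and that the classes of $E$ and $E'$ generate a subgroup $H$ of order $p^2$ in the Jacobian $J$. The dual of $J\to J/H$ is an isogeny $\psi\colon A\to J$ with kernel $\mu_p^2$. Up to sign, its connecting homomorphism
\begin{equation}\label{descent_eq}
\delta\colon J(F)/\psi A(F)\hookrightarrow\bigl(F^\times/F^{\times p}\bigr)^2
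\end{equation}
sends the class of a divisor $D$ to $\bigl([u,D],[u',D]\bigr)$; see~\cite{schaefer}.

Given $K$, fix distinct primes $\ell_1,\ell_2\not\equiv0,1\pmod p$ that are unramified in $K$, and set
\[
b_1=\ell_1,\qquad b_2=\ell_2,\qquad b_3=\ell_1\ell_2 .
\]
The linear algebra in the next proof is of the same kind as in the counterexamples of~\cite{dz} and~\cite{jp}.

\begin{prop}\label{criterion_prop}
Let $C/\QQ$ be a curve as above, with functions $u_1,u_2,u_3$ such that $\dv(u_k)=pE_k$, and with a divisor $D$ of degree zero. Assume that the classes $T_k$ of the $E_k$ generate $J(K)[p]$ and that, for some $\nu$ prime to $p$,
\begin{equation}\label{table_eq}
[u_k,E_k]=b_k^{\nu},\qquad[u_k,E_{k'}]=1\ \ (k\neq k'),\qquad[u_1,D]=b_2^{\nu},\qquad[u_2,D]=[u_3,D]=1.
\end{equation}
Then there are $A/\QQ$ isogenous to $J$ and $P\in A(\QQ)$ such that $P\in pA(\QQ_v)$ for all $v$ and $P\notin pA(K)$. Moreover $A(\QQ)[p]=0$.
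\end{prop}
\begin{proof}
By~\eqref{table_eq}, the group $T=\langle T_1,T_2,T_3\rangle$ has order $p^3$. Let $\psi\colon A\to J$ be attached to $u_1u_3$ and $u_2u_3$, so that $H=\langle T_1+T_3,T_2+T_3\rangle$. Up to a common exponent prime to $p$,
\[
\delta(T_1)=(\ell_1,1),\qquad\delta(T_2)=(1,\ell_2),\qquad\delta(T_3)=(\ell_1\ell_2,\ell_1\ell_2),\qquad\delta(D)=(\ell_2,1).
\]
These four elements are linearly independent in $(K^\times/K^{\times p})^2$, as one sees from valuations above $\ell_1$ and $\ell_2$.

Let $\psi'\colon J\to A$ satisfy $\psi'\psi=p$, and put $P=\psi'(D)$. The kernel of $\psi'$ is $\psi(A[p])$, which is the annihilator of $H$ under the Weil pairing on $J[p]$. It contains $T$, because $\mu_p(\QQ)=1$. If $P=pR$ with $R\in A(K)$, then $D-\psi(R)\in J(K)[p]=T$. This gives $\delta(D)\in\delta(T)$ over $K$, contradicting independence.

For every place $v$, the subgroup of $\QQ_v^\times/\QQ_v^{\times p}$ generated by $\ell_1$ and $\ell_2$ is cyclic. Indeed, the whole group is cyclic for $v\in\{\ell_1,\ell_2,\infty\}$, and $\ZZ_v^\times/\ZZ_v^{\times p}$ is cyclic for every finite $v$. Embed this subgroup in $\FF_p$ and let $\xi,\eta$ be the images of $\ell_1,\ell_2$. If both vanish, then $\delta(D)$ is trivial at $v$. Otherwise, at least two of the vectors $\xi(1,0)$, $\eta(0,1)$ and $(\xi+\eta)(1,1)$ are non-zero, so they span $\FF_p^2$. In both cases $\delta(D)\in\delta(T)$ over $\QQ_v$. By~\eqref{descent_eq}, $D\in T+\psi A(\QQ_v)$, and applying $\psi'$ gives $P\in pA(\QQ_v)$.

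Finally, if $R\in A(\QQ)[p]$, then $\psi(R)$ is an element of $T$ killed by $\delta$, hence zero. So $R\in\mu_p^2(\QQ)=0$.
\end{proof}

\section{Sums of reciprocals}\label{rec_sec}
To a list of positive integers $j_1,\dots,j_M$ we attach the numbers
\[
q_l=\sum_{i=1}^M\max(l,j_i),\qquad c_l=\sum_{k=0}^{l-1}\frac1{q_kq_{k+1}}\quad(l\geq0),\qquad\sigma=\lim_{l\to\infty}c_l .
\]
For $l\geq\max j_i$ we have $q_l=Ml$ and $c_l=\sigma-1/(M^2l)$. In particular $\sigma$ is rational.

\begin{lem}\label{identity_lem}
For all $l\geq0$,
\[
c_lq_l+\sum_i c_{j_i}\min(l,j_i)=\sigma Ml,\qquad\text{and}\qquad\sum_i c_{j_i}\,j_i=\frac1M .
\]
\end{lem}
\begin{proof}
For $l\geq 1$, the second difference $m_l=q_{l-1}-2q_l+q_{l+1}$ is the number of $i$ with $j_i=l$. The second difference of $c_lq_l$ is $c_lm_l+1/q_l-1/q_l=c_lm_l$, and that of $\sum_ic_{j_i}\min(l,j_i)$ is $-c_lm_l$. So the first left-hand side, which vanishes at $l=0$, is a constant multiple of $l$. For large $l$ it equals $\sigma Ml-1/M+\sum_ic_{j_i}j_i$. Both identities follow.
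\end{proof}

We want to prescribe $\sigma$ modulo $p^2$. Croot~\cite{croot} showed that each residue modulo $p$ is a sum of reciprocals of integers bounded by a power of $\log p$. Here the sequence $q_l$ has to be convex, so we need a version for short intervals. Put
\[
\lambda=\lceil2\log_2p\rceil,\qquad h=2\lambda^{70},\qquad W=3\lambda^7 .
\]
As $p$ is large, every positive integer of size $O(\lambda^{900})$ is prime to $p$.

\begin{lem}\label{interval_lem}
Let $Q$ be an integer with $\lambda^{86}\leq Q\leq10^5\lambda^{86}$, and let $X\subset\ZZ/p^2$ be the set of inverses of the integers in $[Q,Q+h]$. Every element of $\ZZ/p^2$ is a sum of at most $W$ elements of $X-X$.
\end{lem}
\begin{proof}
Let $k_i=\lambda^{17+6i}-1$ for $i=0,1,2$, and let $k=k_0k_1k_2<\lambda^{69}$. Let $I$ consist of $\lambda$ consecutive integers, starting at $\lceil Q/k\rceil$. Each $r\in I$ satisfies $2\lambda\leq r<\lambda^{18}$. The integers $rk$ and $rk(1+1/k_i)$ lie between $Q$ and $(Q+\lambda k)(1+1/k_0)\leq Q+h$, and the difference of their inverses is $1/\bigl(rk(k_i+1)\bigr)$. After multiplication by the unit $k\lambda^{29}$, the set $X-X$ therefore contains
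\[
\pm1/r,\qquad\pm\lambda^6/r,\qquad\pm\lambda^{12}/r\qquad(r\in I).
\]
Expanding in base $\lambda^6$, we see that any $n_r/r$ with $|n_r|\leq r$ is a sum of at most $3\lambda^6$ of these.

The least common multiple $N$ of $I$ is divisible by $\prod_{r\in I}r/(\lambda-1)!$, so $N\geq2^\lambda\geq p^2$. Hence each element of $\ZZ/p^2$ is represented by a fraction in $[0,1)$ with denominator $N$. Such a fraction equals $\sum_{r\in I}n_r/r-e$ with integers $0\leq n_r<r$ and $0\leq e<\lambda$. We absorb $e$ by replacing $n_r$ with $n_r-r$ for $e$ values of $r$.
\end{proof}

\begin{prop}\label{list_prop}
There is a list $j_1,\dots,j_M$ with $j_1=j_2=1$, $M=O(\lambda^{78})$ and $\max j_i=O(\lambda^8)$, such that $\sigma\equiv p\pmod{p^2}$.
\end{prop}
\begin{proof}
We first show that a sum of $4W\lambda$ sets, each a unit multiple of a set $X$ as in Lemma~\ref{interval_lem}, is all of $\ZZ/p^2$. Let $X'$ be one of these sets and let $B\subset\ZZ/p^2$ have $0<|B|\leq p^2/2$. The function $z\mapsto|(B+z)\setminus B|$ is subadditive, and its mean is $|B|(1-|B|/p^2)\geq|B|/2$. By Lemma~\ref{interval_lem}, it is at least $|B|/(2W)$ at some element of $X'-X'$. Thus $|B+X'|\geq\bigl(1+\frac1{2W}\bigr)|B|$. It follows that a sum of $2W\lambda$ of the sets has more than $p^2/2$ elements, and two such sums add up to $\ZZ/p^2$.

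Now let $n=26\lambda^8$ and $Q_l=10h\bigl(2n^2+l(l-1)\bigr)$ for $0\leq l\leq n$. These integers are in the range of Lemma~\ref{interval_lem}. Put $M=10h(3n-1)$, so that $Q_n=Mn$. For odd $l$ with $3\leq l<n$, let $q_l$ be any integer in $[Q_l,Q_l+h]$. Set $q_l=Q_l$ for the other $l\leq n$, and $q_l=Ml$ for $l>n$. The second differences satisfy $m_l\geq18h$ for $1\leq l<n$ and $m_n\geq M-20h(n-1)>0$. Their sum is $M$, since $q_0=q_1$. So $(q_l)$ is the sequence attached to the list in which each $l\in\{1,\dots,n\}$ occurs $m_l$ times.

Each variable $q_l$ enters $\sigma$ only through the term $(q_{l-1}^{-1}+q_{l+1}^{-1})\,q_l^{-1}$, whose first factor is a fixed unit modulo $p^2$. There are $13\lambda^8-1\geq4W\lambda$ variables. Hence $\sigma$ takes every value modulo $p^2$.
\end{proof}

We fix such a list for the rest of the paper, together with integers $e_i\equiv c_{j_i}\pmod{p^2}$, where $e_i$ depends only on $j_i$. For $r\in\ZZ^M$ put
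\[
\Lambda_i(r)=r_i\,q_{j_i}+\sum_{i'}r_{i'}\min(j_i,j_{i'}).
\]
Lemma~\ref{identity_lem}, applied with $l=j_i$ and $l=1$, gives
\begin{equation}\label{cong_eq}
\Lambda_i(e)\equiv pMj_i\pmod{p^2},\qquad M\sum_ie_ij_i\equiv1\pmod p,\qquad\sum_ie_i\equiv-q_0^{-1}\pmod p.
\end{equation}

\section{A cover of the projective plane}\label{cover_sec}
Let $a_1,\dots,a_M$ be distinct non-zero rational numbers. In $\QQ(x,y)$ define
\[
f_i=\frac y{a_i}+\frac{a_i}y-x^{j_i}-x^{-j_i}=\frac{(y-a_ix^{j_i})(yx^{j_i}-a_i)}{a_i\,x^{j_i}y},\qquad
\varphi_i=\frac{y-a_ix^{j_i}}{yx^{j_i}-a_i},
\]
and put $f=\prod_if_i$ and $u=\prod_i\varphi_i^{e_i}$. Each of the substitutions $x\mapsto1/x$ and $(y,a_i)\mapsto(1/y,1/a_i)$ fixes $f_i$ and inverts $\varphi_i$. We will also use
\begin{equation}\label{phi_eq}
\varphi_i=f_i\cdot\frac{a_i\,x^{j_i}y}{(yx^{j_i}-a_i)^2}.
\end{equation}

\begin{lem}\label{branch_lem}
Let $F$ be a field and $t\in F[[x]]^\times$. The equation $f=t$, which has degree $2M$ in $y$, has solutions $y_i^{\pm}\in F((x))$ with leading terms $a_ix^{\pm j_i}$, for $1\leq i\leq M$. At $y_i^\pm$ the function $\prod_{i'}\varphi_{i'}^{r_{i'}}$ has order $\pm\Lambda_i(r)$, and its leading coefficient is $t(0)^{\pm r_i}$ times a rational number independent of $t$.
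\end{lem}
\begin{proof}
By symmetry it suffices to treat the sign $+$. Write $j=j_i$ and $y=wx^j$. Modulo $x$, the function $x^{\max(j,j_{i'})}f_{i'}$ is $a_{i'}/w$, $a_{i'}/w-1$ or $-1$, according as $j_{i'}$ is less than, equal to or greater than $j$. So $w=a_i$ is a simple root of $x^{q_j}(f-t)$ modulo $x$, and Hensel's lemma gives $y_i^+$.

For $i'\neq i$, the functions $f_{i'}$ and $\varphi_{i'}$ have orders $-\max(j,j_{i'})$ and $\min(j,j_{i'})$ at $y_i^+$, with leading coefficients independent of $t$. Since $f=t$, the function $f_i$ has order $q_j-j$ and leading coefficient proportional to $t(0)$. By~\eqref{phi_eq}, $\varphi_i$ has order $q_j+j$ and leading coefficient proportional to $t(0)$.
\end{proof}

View $\QQ(x,f)$ as the function field of $\PP^2$ by means of
\[
(X_0:X_1:X_2)=\bigl(1:x:(x-1)/f\bigr).
\]
Let $\pi\colon Y\to\PP^2$ be the normalization in $\QQ(x,y)$. Then $Y$ is a normal projective rational surface and $\pi$ is finite flat of degree $2M$. Write $Y^{\sm}$ for the smooth locus.

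\begin{prop}\label{cover_prop}
The divisor of $u$ on $Y$ is $pE$ for a divisor $E$ supported above the lines $X_0=0$ and $X_1=0$. The group $H^1(Y^{\sm}_{\CC},\mu_p)$ is generated by $u$, and $H^1\bigl(Y^{\sm}(\CC),\QQ\bigr)=0$.
\end{prop}
\begin{proof}
Away from the four lines $X_0X_1X_2(X_0-X_1)=0$, both $y$ and $1/y$ are integral. So the part of $Y$ above the complement of these lines is the open subset $U$ of the $(x,y)$-plane on which $x$, $x-1$, $y$ and $f$ are invertible. The $\varphi_i$ are units on $U$. The other prime divisors of $Y$ are as follows.
\begin{itemize}
\item Above $X_2=0$ lie the divisors $y=0$ and $y=\infty$. All $\varphi_i$ are units along them.
\item Along $X_0=X_1$, both $x-1$ and $f$ have valuation $1$. The equation for $y$ reduces to $\prod_i(y-a_i)^2=0$. When $y$ reduces to $a_i$, the valuations of $y-a_ix^{j_i}$ and $yx^{j_i}-a_i$ are positive with sum $1$, while their difference $(y+a_i)(1-x^{j_i})$ has valuation at least $1$. So both valuations are $\frac12$. We get one divisor for each $i$, with ramification index $2$, and all $\varphi_{i'}$ are units along it.
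\item Along $X_1=0$, the function $x$ is a local parameter and $f$ is a unit. Lemma~\ref{branch_lem} gives $2M$ unramified divisors $D_i^\pm$, each of degree one over the line. The same holds along $X_0=0$, by the symmetry $x\mapsto1/x$.
\end{itemize}
The first claim now follows from Lemma~\ref{branch_lem} and~\eqref{cong_eq}.

The coordinate ring of $U_\CC$ is factorial, so any class in $H^1(Y^{\sm}_\CC,\mu_p)$ is represented by
\[
x^{n_1}y^{n_2}(x-1)^{n_3}\prod_i(y-a_ix^{j_i})^{r_i}(yx^{j_i}-a_i)^{s_i}
\]
with exponents in $\FF_p$. The divisors of the first two types give $n_2=0$, $\sum_i(r_i+s_i)=0$ and $2n_3+r_i+s_i=0$ for all $i$. Hence $n_3=0$ and $s_i=-r_i$. The divisors $D_i^\pm$ then give $n_1\pm\Lambda_i(r)=0$, so $n_1=0$ and $\Lambda_i(r)=0$. Suppose $r\neq0$, and choose $i$ with $r_i\neq0$ and $j_i$ minimal. Then $0=\Lambda_i(r)=r_iq_{j_i}+j_i\sum_{i'}r_{i'}$, so $\sum_{i'}r_{i'}\neq0$. Thus $r\mapsto\sum_ir_i$ embeds our group in $\FF_p$. The image of $u$ is non-zero by~\eqref{cong_eq}.

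For the last claim, $Y^{\sm}$ is the complement of the exceptional curves in a resolution of $Y$. The resolution is a rational surface, and these curves have linearly independent cohomology classes.
\end{proof}

Put $D=D_1^+-D_2^+$, and let $C_{\alpha,\beta}\subset Y$ be the preimage of the line $X_2=\alpha X_1+\beta X_0$. For general $(\alpha,\beta)$ this is a smooth, geometrically connected curve in $Y^{\sm}$, by Bertini's theorem. It has the equation
\[
f(x,y)=t,\qquad\text{where } t=\frac{x-1}{\alpha x+\beta}.
\]
The functions $x$ and $y$ have degrees $2M$ and at most $2q_0+1$ on it, so its genus is $O(Mq_0)=O(\lambda^{164})$. Both $E$ and $D$ restrict to divisors of degree zero.

\begin{prop}\label{values_prop}
There is a $\kappa\in\QQ^\times$ such that, on $C_{\alpha,\beta}$ for general rational $(\alpha,\beta)$,
\[
[u,E]=\kappa\,(\alpha\beta)^{-2}\qquad\text{and}\qquad[u,D]=(a_1/a_2)^{\sum_ie_i}.
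\]
\end{prop}
\begin{proof}
The points above $x=0$ are rational and are given by the $y_i^\pm$. At $y_i^\pm$, the divisor $E$ has multiplicity $\pm\Lambda_i(e)/p\equiv\pm Mj_i\pmod p$, and the leading coefficient of $u$ is a constant times $t(0)^{\pm e_i}$. These points therefore contribute a constant times $t(0)^{2M\sum e_ij_i}$, and the exponent is $2$ modulo $p$ by~\eqref{cong_eq}. In the same way, the points above $x=\infty$ contribute a constant times $t(\infty)^2$. Since $t(0)=-1/\beta$ and $t(\infty)=1/\alpha$, we get the first formula.

The points $y_1^+$ and $y_2^+$ have leading term $wx$, with $w=a_1$ and $w=a_2$ respectively. Consider leading coefficients at either point. If $j_i>1$, those of $f_i$ and $\varphi_i$ are $-1$ and $-w/a_i$. If $j_i=1$, that of $\varphi_i/f_i$ is $w/a_i$, by~\eqref{phi_eq}. The product of the $f_i$ with $j_i=1$ has leading coefficient $\pm t(0)$, with the same sign at both points, and these indices all have the same exponent $e_i$. So the leading coefficient of $u$ is $w^{\sum e_i}$ times a factor common to the two points.
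\end{proof}

\section{Proof of Theorem~\ref{main_thm}}\label{proof_sec}
By~\eqref{cong_eq} we may choose the $a_i$ so that $[u,D]=b_2$ in Proposition~\ref{values_prop}. For each $k\in\{1,2,3\}$, the rational pairs $(\alpha,\beta)$ with $[u,E]=b_k$ are Zariski dense. A fibre product of three such curves will satisfy~\eqref{table_eq}, but its Jacobian is not simple. We will therefore place it on a surface and deform a multiple of it.

For $\gamma=(\gamma_1,\gamma_2,\gamma_3)\in\GL_3^3$, let
\[
S=\bigl\{(z,z_1,z_2,z_3)\in\PP^2\times Y^3\bigm|\pi(z_k)=\gamma_kz\text{ for }k=1,2,3\bigr\}.
\]
The projection $\varpi\colon S\to\PP^2$ is finite flat of degree $d=(2M)^3$. Let $S^\circ\subset S$ be the open set where all $z_k$ lie in $Y^{\sm}$; its complement is finite. Let $u_k$ and $E_k$ be the pull-backs of $u$ and $E$ to $S^\circ$ from the $k$-th factor. We write $D$ also for the pull-back of $D$ from the first factor.

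\begin{lem}\label{surface_lem}
For general $\gamma$, the surface $S$ is normal and geometrically irreducible, $S^\circ$ is smooth, $H^1\bigl(S^\circ(\CC),\QQ\bigr)=0$, and $H^1(S^\circ_\CC,\mu_p)$ is generated by $u_1,u_2,u_3$.
\end{lem}
\begin{proof}
We realize $S^\circ$ as a linear section, by a device of Deligne explained in~\cite{fl}. Let $\hat Y\to Y^{\sm}$ be the pull-back of the $\Gm$-bundle $\Aff^3\setminus\{0\}\to\PP^2$, and let $\mathcal Y=\hat Y^3/\Gm$. This is a smooth connected variety of dimension $8$ with a quasi-finite map to $\PP^8$, and $S^\circ$ is the preimage of the general plane $\{(\gamma_1z:\gamma_2z:\gamma_3z)\}$. So $S^\circ$ is smooth by Bertini's theorem.

By the Lefschetz theorem of Goresky and MacPherson~\cite[Part~II, \S1.2]{gm}, for a quasi-finite map from a smooth connected complex variety of dimension $n$ to projective space, the inclusion of the preimage of a general linear subspace of codimension $r$ is bijective on $\pi_i$ for $i<n-r$. Thus $S^\circ(\CC)$ is connected and has the same $H^1$ as $\mathcal Y(\CC)$. As $S$ is Cohen--Macaulay with isolated singularities, it is normal.

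Now $\mathcal Y$ is a $\Gm^2$-bundle over $(Y^{\sm})^3$. Its Chern classes are $h_1-h_3$ and $h_2-h_3$, where $h_k$ is the hyperplane class of the $k$-th factor. They are linearly independent with coefficients in $\QQ$ and in $\FF_p$, because the hyperplane class has degree $2M$ on the complete curve $C_{\alpha,\beta}\subset Y^{\sm}$. With either choice of coefficients, $H^1(\mathcal Y)$ is therefore $H^1(Y^{\sm})^3$, and Proposition~\ref{cover_prop} applies.
\end{proof}

Let $L$ be the line $X_0=0$ in the plane with coordinate $z$. For general $\gamma$, the lines $\gamma_kL$ are general, and the preimages under the $\gamma_k$ of the branch curve of $\pi$ meet $L$ transversally in disjoint sets. By the density noted above, we can fix a rational $\gamma$ which is general in these senses and in that of Lemma~\ref{surface_lem}, and for which $[u,E]=b_k$ on $C_k=\pi^{-1}(\gamma_kL)$.

The curve $C_0=\varpi^{-1}(L)$ is the fibre product of $C_1$, $C_2$ and $C_3$ over $L$. It is smooth, and it is geometrically connected because it is ample on $S$. It satisfies~\eqref{table_eq} with $\nu=(2M)^2$, the degree of $C_0\to C_k$. Indeed, this follows from the projection formula: if $k'\neq k$, a divisor of degree zero pulled back from $C_{k'}$ and pushed forward to $C_k$ comes from $L\cong\PP^1$, and so it is principal.

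Let $g_0$ be the genus of $C_0$ and put $c=g_0+d-1$. The ramification divisor of $C_0\to L$ has degree $2c$, which is $(2M)^2$ times the sum of the corresponding degrees for $C_1,C_2,C_3$. Hence $c=O(\lambda^{320})$. Let $B$ be the reduced branch curve of $\varpi$, so that $\deg B\leq2c$. Its singular locus $Z_0$ is disjoint from $L$, and it is non-empty because $B$ is reducible. Put $Z=\varpi^{-1}(Z_0)$ and $V=S\setminus Z$. By purity and Abhyankar's lemma, $Y$ can be singular only above singular points of its branch curve. So $V$ is obtained from $S^\circ$ by removing finitely many points, which does not change $H^1$.

Set $m=3c+1$, and let $R$ be the space of sections of $\mathcal O_S(m)=\varpi^*\mathcal O(m)$ that vanish on $Z$.

\begin{lem}\label{embedding_lem}
The sections in $R$ have no common zero on $V$, and they separate points and tangent vectors of $V$.
\end{lem}
\begin{proof}
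Let $\mathcal F$ be the direct image on $\PP^2$ of the canonical sheaf of a resolution of $S$. The Grauert--Riemenschneider and Kawamata--Viehweg vanishing theorems give $H^i\bigl(\PP^2,\mathcal F(k)\bigr)=0$ for $i,k\geq1$. So $\mathcal F(3)$ is $0$-regular, and hence globally generated; see~\cite[\S\S1.8, 4.3]{laz}. By duality for $\varpi$, it agrees away from $Z_0$ with the vector bundle $\mathcal E=(\varpi_*\mathcal O_S)^\vee$, which has rank $d$ and degree $c$. Therefore
\[
\varpi_*\mathcal O_S(c)\cong\textstyle\bigwedge^{d-1}\mathcal E
\]
is generated away from $Z_0$ by global sections. A subscheme of length two in $V$ either lies in a fibre of $\varpi$ or embeds in $\PP^2$. In both cases the sections of $\mathcal O_S(c+1)$ restrict onto it surjectively. Finally, the partial derivatives of an equation for $B$ show that $Z_0$ is cut out by forms of degree $2c$. Multiplying by these forms gives the lemma.
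\end{proof}

Consider the affine space $\mathbf A=X_0^m+R$ over $\QQ$. No $s\in\mathbf A$ vanishes at a point of $Z$, so its zero scheme $\Gamma_s$ is a complete curve in $V$. These curves form a proper flat family $\mathcal C\to\mathbf A$, one of whose members is $mC_0$. By Lemma~\ref{embedding_lem}, $\mathcal C\to V$ is a bundle of affine spaces. In particular $\mathcal C$ is smooth and has the same $H^1$ as $V$. By adjunction, the genus $g$ of a smooth member satisfies
\[
2g-2=m(2g_0-2)+m(m-1)d,
\]
so that $0<g=O(\lambda^{874})$.

\begin{lem}\label{constant_lem}
For general $s\in\mathbf A(\QQ)$, the curve $\Gamma_s$ satisfies~\eqref{table_eq} with $\nu=(2M)^2m$.
\end{lem}
\begin{proof}
Let $\Delta$ be one of $E_1,E_2,E_3,D$, and let $\theta\in\QQ(\mathbf A)^\times/\QQ(\mathbf A)^{\times p}$ be the value of $[u_k,\Delta]$ on the generic fibre. Take a closed point $s_0\in\mathbf A$. Multiply $u_k$ by a $p$-th power to get a function $u'$ whose divisor has no component in common with $\Gamma_{s_0}$. Then choose $\Delta'$ linearly equivalent to $\Delta$ on $V$, meeting $\Gamma_{s_0}$ in finitely many points, none of them on the divisor of $u'$. Near $s_0$, the preimage in $\mathcal C$ of each component of $\Delta'$ is finite and flat over $\mathbf A$. Taking norms, we see that $s\mapsto u'(\Delta'\cap\Gamma_s)$ is an invertible regular function near $s_0$ which represents $\theta$.

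As $s_0$ was arbitrary, the divisor of $\theta$ is divisible by $p$. Since $\mathbf A$ is an affine space, $\theta$ is the class of a constant. It follows that the values of all the local representatives at rational points agree modulo $p$-th powers. At $s=X_0^m$ the value is the $m$-th power of the value of $[u_k,\Delta]$ on $C_0$.
\end{proof}

\begin{lem}\label{monodromy_lem}
Every subgroup of finite index in the geometric monodromy group of the family acts irreducibly on $H^1(\Gamma_s,\CC)$. The $p$-torsion points of the generic Jacobian over $\CC(\mathbf A)$ are generated by the classes of $E_1,E_2,E_3$.
\end{lem}
\begin{proof}
The sections $X_0^m$ and $R$ define a morphism from $S$ to projective space which embeds $V$ and sends $Z$ to one further point. The space $\mathbf A$ parametrizes the hyperplanes missing that point. The locus $\mathcal D\subset\mathbf A$ of singular members is thus an open part of the dual variety, so it is irreducible. If it is a hypersurface, its general member has a single node, by biduality.

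By Deligne's theorem~\cite[4.1.1]{deligne}, the monodromy invariants in $H^1(\Gamma_s,\QQ)$ come from a smooth compactification of the total space, and hence from $H^1(\mathcal C,\QQ)$. This group vanishes by Lemma~\ref{surface_lem}. Since $g>0$ and $\mathbf A(\CC)$ is simply connected, $\mathcal D$ is a hypersurface, and the monodromy group is generated by the conjugates of one Picard--Lefschetz transvection. As there are no invariants, the vanishing cycles are non-zero and span $H^1$. A non-zero invariant subspace pairs non-trivially with some vanishing cycle. So it contains that cycle, and then all of them. The Zariski closure of the monodromy group is connected, being generated by unipotent one-parameter subgroups. This proves the first claim.

Put $F=\CC(\mathbf A)$ and let $\Gamma_F$ be the generic fibre. It has a divisor of degree $md$, which is prime to $p$. Hence $H^2(F,\mu_p)\to H^2(\Gamma_F,\mu_p)$ is injective, and every $F$-rational $p$-torsion point of the Jacobian comes from a function $w$ on $\Gamma_F$ with divisor divisible by $p$. The fibres of $\mathcal C$ above points of codimension one are integral; above $\mathcal D$ this holds because the vanishing cycle is non-zero. So we can multiply $w$ by an element of $F^\times$ to make its divisor on $\mathcal C$ divisible by $p$. Then $w$ lies in $H^1(\mathcal C_\CC,\mu_p)$, which is generated by the $u_k$ by Lemma~\ref{surface_lem}.
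\end{proof}

We now specialize, using Serre's form of Hilbert's irreducibility theorem~\cite[\S10.6]{serre_mw}: for $s\in\mathbf A(K)$ outside a thin set, the image of $\Gal(\bar K/K)$ on the $p$-adic Tate module of the Jacobian $J$ of $\Gamma_s$ equals the Galois image for the generic Jacobian over $K(\mathbf A)$. A thin subset of $\mathbf A(K)$ meets $\mathbf A(\QQ)$ in a thin set~\cite[\S3.2]{serre_topics}. So we may choose such an $s$ in $\mathbf A(\QQ)$, general in the sense of Lemma~\ref{constant_lem}.

By Lemma~\ref{monodromy_lem}, every open subgroup of this Galois image commutes only with scalars, so $\End(J_{\bar\QQ})=\ZZ$. The same lemma shows that $J(K)[p]$ is generated by the classes of the $E_k$. Proposition~\ref{criterion_prop} therefore applies to $\Gamma_s$. The resulting variety $A$ is isogenous to $J$, and its dimension $g=O(\lambda^{874})$ is at most $(\log p)^{900}$ for large $p$. None of the size conditions on $p$ involved $K$, so Theorem~\ref{main_thm} is proved.

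\section{Application to prime powers and to torsors}\label{appl_sec}
\begin{proof}[Proof of Theorem~\ref{second_thm}]
Take $A$ and $P$ as constructed above for $K=\QQ$. By Proposition~\ref{criterion_prop} we have $A(\QQ)[p]=0$. So every rational torsion point is divisible by $p$, and $P$ has infinite order. The point $p^{i-1}P$ is divisible by $p^i$ in every completion. If it were equal to $p^iP'$ with $P'\in A(\QQ)$, we would get $P=pP'$, which is false.

The Kummer class of $P$ is a non-zero element of $H^1\bigl(\QQ,A[p]\bigr)$ that vanishes at every place. By Poitou--Tate duality~\cite[I.4.10]{milne}, there is a non-zero class $\eta\in H^2\bigl(\QQ,A^\vee[p]\bigr)$ that vanishes at every place. For $F=\QQ$ and $F=\QQ_v$ we have the exact sequence
\[
0\longrightarrow H^1(F,A^\vee)/p\longrightarrow H^2\bigl(F,A^\vee[p]\bigr)\longrightarrow H^2(F,A^\vee)[p].
\]
For $F=\QQ$ the last term is zero, since $p$ is odd~\cite[I.6.24]{milne}. So $\eta$ comes from a class in $H^1(\QQ,A^\vee)$. This class is divisible by $p$ at every place, but not globally.
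\end{proof}

\end{document}
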